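\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{ex}[lemma]{Example}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{setup}[lemma]{Set-Up}
\newtheorem*{remIntro}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\Xh}{\mathcal{X}}
\newcommand{\Mh}{\mathcal{M}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Sel}{\mathrm{Sel}}
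\newcommand{\MT}{\mathrm{MT}}
\newcommand{\MHS}{\mathrm{MHS}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\gr}{\mathrm{gr}}

\begin{document}

\title{Finiteness theorems for period spaces via Selmer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the periods of all mixed motives over a number field with prescribed constituents and prescribed ramification span a finite dimensional space. Its dimension is bounded by a path formula in the dimensions of Selmer groups. This extends the estimate of Deligne--Goncharov from Mixed Tate Motives to arbitrary motives.

We also show that Abel--Jacobi maps and regulators have images of finite rank, that the height pairing factors via the Abel--Jacobi map in the case of good reduction at $2$, and that every Hodge--Tate structure arising from a variety over $\Qbar$ belongs to a Mixed Tate Motive. The proofs rest on two theorems announced by OpenAI in December 2026.
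\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Integrating algebraic differential forms over relative cycles on varieties over $\Qbar$ produces the numbers called periods. Those of a mixed motive $M$ span a finite dimensional $\Qbar$-vector space $\Per\langle M\rangle$. Huber and Kalck \cite{HK} bound its dimension in terms of the $\Ext$-groups of the abelian category generated by $M$.

The best known estimate of this kind says more, because it is uniform in $M$. By Deligne--Goncharov \cite{DG}, the periods of \emph{all} Mixed Tate Motives over a ring of $S$-integers in a given range of weights span a space of finite, explicitly bounded dimension. The reason is Borel's computation of algebraic $K$-theory. For general motives, the finite dimensionality of the relevant $\Ext$-groups belongs to the open conjectures of Swinnerton-Dyer, Beilinson and Bloch. Our main result is a uniform estimate for arbitrary motives that does not need these conjectures.

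To state it, we fix a number field $K\subset\Qbar\subset\C$ and a finite set $S$ of finite places. A motive $M$ over $K$ is \emph{$S$-good} if its $2$-adic realisation $V(M)$ is unramified at the odd places outside $S$ and crystalline at the dyadic places outside $S$. Let $N$ be $S$-good. We put
\[ \Per_S(N)=\sum_M\Per\langle M\rangle\subset\C, \]
where $M$ runs through all $S$-good motives over $K$ such that every Jordan--H\"older factor of $V(M)$ occurs in $V(N)$. Neither the rank of $M$ nor the varieties from which it is built are restricted.

Let $H_1,\dots,H_n$ be the distinct simple subquotients of the Hodge structure of $N$, of weights $w_1,\dots,w_n$. Put $D_i=\End(H_i)$, $d_i=\dim_\Q D_i$ and $m_i=\dim_{D_i}H_i$. If the $2$-adic monodromy group of $N$ is connected, which a finite extension of $K$ always achieves, then the $V_i=H_i\otimes\Q_2$ are Galois representations. In this case let
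\[ e_{ij}=\dim_{\Q_2}\Sel_S(\Hom(V_i,V_j)) \]
be the dimension of the Bloch--Kato Selmer group, see Section~\ref{ssec:selmer}.

\begin{mainthm}\label{A}
The space $\Per_S(N)$ is finite dimensional. It is the period space of a single motive. If the $2$-adic monodromy group of $N$ is connected, then
\begin{equation}\label{eq:main}
\dim_{\Qbar}\Per_S(N)\leq\sum_{i=1}^n m_i^2d_i+\sum_{k\geq1}\ \sum_{w_{i_0}>\dots>w_{i_k}} m_{i_0}m_{i_k}\,\frac{e_{i_0i_1}\cdots e_{i_{k-1}i_k}}{d_{i_1}\cdots d_{i_{k-1}}}.
\end{equation}
\end{mainthm}

The constituents need not be fixed in advance. The following is a Shafarevich theorem for periods.

\begin{mainthm}\label{B}
Fix $K$, $S$ and integers $d,b$. Consider all normal crossings pairs over $K$ of dimension at most $d$, with good reduction outside $S$, whose strata have total Betti number at most $b$ (Definition~\ref{defn:pair}). Their periods span a finite dimensional $\Qbar$-vector space.
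\end{mainthm}

For extensions of two pure motives, the method gives a Mordell--Weil theorem for algebraic cycles in any codimension, modulo the kernel of the Abel--Jacobi map.

\begin{mainthm}\label{C}
Let $X$ be smooth and projective over a finitely generated field $k\subset\C$.
\begin{enumerate}
\item The homologically trivial cycles of codimension $p$ defined over $k$ generate a subgroup of finite rank in the intermediate Jacobian $J^p(X_\C)$.
\item Let $k$ be a number field, $\dim X=2p-1$, and let $X$ have good reduction at the dyadic places. Then a cycle with torsion Abel--Jacobi class lies in the kernel of the Beilinson--Bloch height pairing.
\end{enumerate}
\end{mainthm}

Theorem~\ref{thm:MW} bounds the rank and also covers Beilinson's regulators on higher $K$-groups. The definition of the height pairing used in (2), with its usual local hypothesis, is recalled in Set-Up~\ref{setup:height}.

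In the Tate case, \eqref{eq:main} is an equality, and the bound is already attained by Mixed Tate Motives. So other varieties cannot contribute anything new. This confirms an expectation going back to Deligne \cite{De}.

\begin{mainthm}\label{D}
Let $M$ be an $S$-good motive over $K$ all of whose Hodge types are of the form $(p,p)$. Then there is a finite extension $L/K$, unramified outside $S$, such that the mixed Hodge structure of $M$ is that of a Mixed Tate Motive over $\Oh_L[S^{-1}]$, and the periods of $M$ are periods of such motives. For $K=\Q$ and $S=\emptyset$, they are $\Qbar[1/\pi]$-linear combinations of multiple zeta values.
\end{mainthm}

\begin{remIntro}
All four theorems depend on two results of OpenAI \cite{O1,O2}, which we state as Theorem~\ref{thm:input}. These are recent preprints that have not been refereed. The depth lies in them, and our deductions are comparatively short. A cautious reader should treat Theorem~\ref{thm:input} as a hypothesis. We use no other unpublished input.

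We do not prove the Period Conjecture in the form of Kontsevich and Nori, and we say nothing about the kernels of regulators. As only the prime $2$ is available, Theorem~\ref{C} gives finite rank but not finite generation.
\end{remIntro}

\subsection*{The method and earlier work}
Huber and Kalck apply the theory of species to the Nori algebra of $M$. We apply it to the subalgebra spanned by the Mumford--Tate group. By Theorem~\ref{thm:input}, this subalgebra has the dimension of $\Per\langle M\rangle$, and it is a $\Q$-form of a quotient of the group algebra of the Galois group. Its species is therefore bounded by Galois cohomology, independently of $M$.

Deriving finiteness from a theorem of Tate type is the strategy of Faltings \cite{Fa83}, and Theorem~\ref{B} uses his lemma on Galois representations. The comparison of motivic extensions with Selmer groups is the subject of the conjectures in \cite{BK,Ja}. The Galois-theoretic side of Theorem~\ref{D} is close to the work of Hain--Matsumoto \cite{HM}. The link between heights and mixed motives is due to Beilinson, Bloch, Hain and Scholl \cite{Be,Bl,Ha,Sc94}.

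The results of \cite{O1,O2} have been used to prove algebraic independence for specific families of periods, by Goel for Mixed Tate Motives \cite{Go}, by Xiang for Gamma and zeta values \cite{Xi}, and by Diaz for Ising integrals \cite{Di}. These are lower bounds. Our concern is with upper bounds that hold for infinitely many motives at once.

\subsection*{Structure of the paper}
Section~\ref{sec:back} fixes notation and states the input. Section~\ref{sec:hodge} introduces the Hodge algebra, and Section~\ref{sec:dim} proves Theorem~\ref{A}. We then treat varieties with good reduction in Section~\ref{sec:good}, algebraic cycles in Section~\ref{sec:cycles} and the Tate case in Section~\ref{sec:tate}. The appendix contains a moving lemma.

\section{Background on realisations and Selmer groups}\label{sec:back}

\subsection{Notations and conventions}
A \emph{motive} over $K$ is a Nori motive with rational coefficients, see \cite{HMS}. It has a graded-polarisable mixed Hodge structure $H(M)$, a de Rham realisation $H_{\mathrm{dR}}(M)$ over $K$, and a period isomorphism
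\[ \Pi_M\colon H_{\mathrm{dR}}(M)\otimes_K\C\to H(M)\otimes_\Q\C. \]
The space $\Per\langle M\rangle$ is the $\Qbar$-span of the entries of $\Pi_M$ in rational bases. It does not change under finite extensions of $K$.

The group $\Gamma_K=\mathrm{Gal}(\Qbar/K)$ acts on $V(M)=H(M)\otimes\Q_2$. This representation is unramified almost everywhere, and it is de Rham at the dyadic places \cite{DN}. All realisations are exact, and the weight filtration is a filtration by motives. We write $G(M)$ for the Zariski closure of the image of $\Gamma_K$, and $\MT(M)\subset\mathrm{GL}(H(M))$ for the Mumford--Tate group. The latter is a connected group over $\Q$.

\subsection{The input}

\begin{thm}[OpenAI]\label{thm:input}
Let $M$ be a motive over a number field $K\subset\Qbar$.
\begin{itemize}
\item[(MT)] The identity component of $G(M)$ is $\MT(M)_{\Q_2}$.
\item[(P)] The Zariski closure $Z_M$ of $\Pi_M$ over $\Qbar$ has dimension $\dim\MT(M)$, and $Z_M(\C)$ is stable under $\MT(M)(\C)$.
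\end{itemize}
\end{thm}

\begin{rem}
Statement (MT) is the dyadic comparison theorem \cite[Theorem~15.3]{O1}. Statement (P) combines the period orbit theorem \cite[Theorem~7.3]{O2} with the accompanying formula for the transcendence degree. We rely on the accounts in \cite[Section~8.1]{Di} and \cite[Section~4.2]{Xi}, which spell out only the cases needed there, and we have not compared our formulation with the original texts. Theorem~\ref{thm:input} is exactly what we assume. Section~\ref{sec:cycles} uses only (MT).
\end{rem}

\subsection{Selmer groups}\label{ssec:selmer}
A finite dimensional continuous $\Q_2$-representation $V$ of $\Gamma_K$ is \emph{$S$-good} if it is de Rham at all dyadic places, crystalline at those outside $S$, and unramified at the odd places outside $S$. This property passes to sums, subquotients, duals and tensor products.

For $S$-good $V$, let $\Sel_S(V)\subset H^1(K,V)$ be the subspace of classes whose extension $0\to V\to E\to\Q_2\to0$ is $S$-good, cf.\ \cite{BK}. It lies in the first cohomology of the Galois group of the maximal extension unramified outside $S$, $2$ and $\infty$. Hence it is finite dimensional.

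\section{The Hodge algebra of a motive}\label{sec:hodge}

\begin{defn}
The \emph{Hodge algebra} $B(M)\subset\End_\Q(H(M))$ is the $\Q$-span of $\MT(M)(\Q)$.
\end{defn}

Rational points are Zariski dense in a connected linear group over $\Q$. So $B(M)\otimes F$ is the span of $\MT(M)(F)$ for every field $F\supset\Q$.

\begin{lemma}\label{lem:modules}
Finite dimensional $B(M)$-modules form the full subcategory of mixed Hodge structures whose objects are the subquotients of the $H(M)^r$. If $H,H'$ are simple modules of weights $w\leq w'$, then $\Ext^1_{B(M)}(H,H')=0$.
\end{lemma}
\begin{proof}
As $H(M)$ is a faithful module, $B(M)$ embeds into some $H(M)^r$. So every module is a subquotient of a power of $H(M)$. On these subquotients, $B(M)$ and $\MT(M)$ have the same invariant subspaces and the same equivariant maps. They are the Hodge substructures and the morphisms of Hodge structures. An extension of $H$ by $H'$ is split by the weight filtration if $w<w'$, and by a polarisation if $w=w'$.
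\end{proof}

\begin{prop}\label{prop:dim}
We have $\dim_{\Qbar}\Per\langle M\rangle=\dim_\Q B(M)$.
\end{prop}
\begin{proof}
The variety $Z_M$ is irreducible over $\Qbar$, hence over $\C$. By (P) it contains the closed subvariety $\MT(M)_\C\cdot\Pi_M$, which has the same dimension. So the two agree.

A linear form over $\Qbar$ in the matrix entries vanishes at $\Pi_M$ if and only if it vanishes on $Z_M$. Therefore $\dim\Per\langle M\rangle$ is the dimension of the linear span of $Z_M$. Over $\C$, this span is $(B(M)\otimes\C)\cdot\Pi_M$.
\end{proof}

\begin{prop}\label{prop:ext}
Assume that $G(M)$ is connected, and let $H,H'$ be $B(M)$-modules. Then $V=H\otimes\Q_2$ and $V'=H'\otimes\Q_2$ are naturally representations of $\Gamma_K$, and we have
\begin{align}
\Hom_{B(M)}(H,H')\otimes\Q_2&=\Hom_{\Gamma_K}(V,V'),\label{eq:hom}\\
\Ext^1_{B(M)}(H,H')\otimes\Q_2&\hookrightarrow H^1(K,\Hom(V,V')).\label{eq:ext}
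\end{align}
If $M$ is $S$-good, the image of \eqref{eq:ext} lies in $\Sel_S(\Hom(V,V'))$.
\end{prop}
\begin{proof}
A set of matrices and its Zariski closure have the same linear span. By (MT), the algebra $B_2=B(M)\otimes\Q_2$ is thus the image of $\Q_2[\Gamma_K]$ in $\End(V(M))$. Hence $B_2$-modules form a full subcategory of Galois representations. In particular, an extension of $B_2$-modules that splits as a Galois representation is split. The groups $\Hom$ and $\Ext^1$ over a finite dimensional algebra commute with extension of the ground field. This gives \eqref{eq:hom} and \eqref{eq:ext}.

Every $B_2$-module is a subquotient of some $V(M)^r$, so it is $S$-good if $M$ is. If $E$ is an extension of $V$ by $V'$, then the associated extension of $\Q_2$ by $\Hom(V,V')$ is a subrepresentation of $V^\vee\otimes E$. This proves the last claim.
\end{proof}

\begin{rem}
It is essential that \eqref{eq:ext} is injective \emph{after} tensoring with $\Q_2$. Injectivity on the $\Q$-vector space alone would not bound its dimension.
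\end{rem}

\section{Dimension formulas}\label{sec:dim}

\subsection{The estimate for algebras}
We recall the estimate of Huber--Kalck in the form that we need.

\begin{prop}[{\cite[Proposition~3.3]{HK}}]\label{prop:HK}
Let $B$ be a finite dimensional $\Q$-algebra with simple modules $H_1,\dots,H_n$. Define $d_i$ and $m_i$ as in the introduction, and put $\varepsilon_{ij}=\dim_\Q\Ext^1_B(H_i,H_j)$. Assume that there are integers $w_i$ with $\varepsilon_{ij}=0$ whenever $w_i\leq w_j$. Then $\dim_\Q B$ is at most the right hand side of \eqref{eq:main} with $\varepsilon_{ij}$ in place of $e_{ij}$. Equality holds if and only if $B$ is hereditary.
\end{prop}

The inequality is seen as follows. Let $J=\rad(B)$. The simple factors of $B/J$ have dimensions $m_i^2d_i$, and the blocks of the bimodule $J/J^2$ have dimensions $m_im_j\varepsilon_{ij}$. The space $J^k/J^{k+1}$ is a quotient of the $k$-th tensor power of $J/J^2$ over $B/J$. The dimension of this tensor power is the $k$-th term of the sum.

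\subsection{The uniform estimate}

\begin{notation}
Let $N$ be $S$-good. We write $\Mh_S(N)$ for the class of motives in the definition of $\Per_S(N)$. It contains $N$ and is closed under direct sums. If $G(N)$ is connected, we write $\Delta_S(N)$ for the right hand side of \eqref{eq:main}.
\end{notation}

\begin{lemma}\label{lem:same}
Let $G(N)$ be connected, and let $M\in\Mh_S(N)$ contain $N$ as a direct summand. Then $G(M)$ is connected, and the simple $B(M)$-modules are $H_1,\dots,H_n$.
\end{lemma}
\begin{proof}
Every Jordan--H\"older factor of $V(M)$ is isomorphic to a subquotient of $V(N)$ as a representation of $\Gamma_K$, and hence of $G(M)$. The kernel of the surjection $G(M)\to G(N)$ acts trivially on all these factors, so it is unipotent. In characteristic zero it is then connected, and so is $G(M)$.

Let $H$ be a simple $B(M)$-module. The representations $H\otimes\Q_2$ and $V_i$ are semisimple, because they are modules over the semisimple algebra $(B(M)/\rad\, B(M))\otimes\Q_2$. A simple summand of $H\otimes\Q_2$ occurs in $V(N)$, hence in some $V_i$. By \eqref{eq:hom} we get $\Hom(H,H_i)\neq0$, so $H\cong H_i$.
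\end{proof}

\begin{thm}\label{thm:main}
Let $N$ be $S$-good with $G(N)$ connected.
\begin{enumerate}
\item We have $\dim_\Q B(M)\leq\Delta_S(N)$ for all $M\in\Mh_S(N)$.
\item There is $U\in\Mh_S(N)$, containing $N$ as a summand, such that $\Per_S(N)=\Per\langle U\rangle$. In particular $\dim_{\Qbar}\Per_S(N)\leq\Delta_S(N)$.
\item Equality holds if and only if $B(U)$ is hereditary and the maps
\[ \Ext^1_{B(U)}(H_i,H_j)\otimes\Q_2\to\Sel_S(\Hom(V_i,V_j)) \]
are surjective for all $w_i>w_j$.
\end{enumerate}
\end{thm}
\begin{proof}
The algebra $B(M)$ is a quotient of $B(M\oplus N)$, so we may assume that $N$ is a summand of $M$. By Lemmas~\ref{lem:same} and~\ref{lem:modules}, Proposition~\ref{prop:HK} applies to $B(M)$, with numbers $m_i,d_i,w_i$ that do not depend on $M$. By Proposition~\ref{prop:ext} we have $\varepsilon_{ij}\leq e_{ij}$. This proves (1).

By (1) and Proposition~\ref{prop:dim}, the dimensions of the spaces $\Per\langle M\rangle$ are bounded. Choose $U$, containing $N$ as a summand, for which this dimension is maximal. For any $M\in\Mh_S(N)$, the space $\Per\langle U\oplus M\rangle=\Per\langle U\rangle+\Per\langle M\rangle$ must equal $\Per\langle U\rangle$. This proves (2).

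The right hand side of \eqref{eq:main} is strictly increasing in each $e_{ij}$ with $w_i>w_j$. So (3) follows from the equality case of Proposition~\ref{prop:HK}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The connected case is Theorem~\ref{thm:main}. In general choose a finite extension $L/K$ with $G(N_L)$ connected, and let $S_L$ be the set of places above $S$. Base change sends $\Mh_S(N)$ to $\Mh_{S_L}(N_L)$. So $\Per_S(N)\subset\Per_{S_L}(N_L)$ is finite dimensional. It is then spanned by the periods of finitely many members of $\Mh_S(N)$, and we take their direct sum.
\end{proof}

\begin{ex}
Let $E$ be an elliptic curve over $\Q$ without complex multiplication and with good reduction outside $S$. Put $N=\Q(0)\oplus H^1(E)(1)\oplus\Q(1)$. Then $G(N)=\mathrm{GL}_2$, all $d_i$ are $1$, and $(m_1,m_2,m_3)=(1,2,1)$. We have $e_{13}=|S|$ and $e_{12}=e_{23}=s$, where $s$ is the corank of the $2^\infty$-Selmer group of $E$. Hence
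\[ \dim_{\Qbar}\Per_S(N)\leq 6+4s+s^2+|S|. \]
The formula has the shape of those for $1$-motives in \cite{HW} and \cite[Section~6]{HK}. Here it bounds the periods of all motives in $\Mh_S(N)$ together, whatever the dimension of the varieties they come from.
\end{ex}

\section{Periods of varieties with good reduction}\label{sec:good}

\begin{defn}\label{defn:pair}
Let $\Xh$ be smooth and projective over $\Oh_K[S^{-1}]$, with a relative strict normal crossings divisor. Let $X$ and $\bigcup_i Y_i$ be the generic fibres. Let $Y'$ and $Y''$ be the unions of two disjoint sets of components. We call $(X\smallsetminus Y',Y''\smallsetminus Y')$ a \emph{normal crossings pair with good reduction outside $S$}. Its \emph{strata} are $X$ and the intersections $Y_I=\bigcap_{i\in I}Y_i$. Its periods are those of the motives $H^q(X\smallsetminus Y',Y''\smallsetminus Y')$.
\end{defn}

These motives are $S$-good. At odd places this follows from smooth and proper base change and purity. At dyadic places it is the crystalline comparison theorem for such pairs \cite{Fa89,Ya}.

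\begin{lemma}[{Faltings \cite{Fa83}, see also \cite[Lemma~2.3]{LV}}]\label{lem:faltings}
Fix $K,S,j,b$. Let $Y$ run through the smooth projective varieties over $K$ with good reduction outside $S$ and $\dim H^j(Y)\leq b$. Then the semisimplifications of the $V(H^j(Y))$ fall into finitely many isomorphism classes.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{B}]
For each $j\leq2d$ choose finitely many varieties $Y_{j,\nu}$ representing the classes in Lemma~\ref{lem:faltings}. Put
\[ N=\bigoplus_{j,\nu}\ \bigoplus_{a=0}^{d}H^j(Y_{j,\nu})(-a). \]
Let $M$ be a cohomology motive of one of the pairs in the theorem. Add the components of the divisor one at a time, using the Gysin sequence for those of $Y'$ and the sequence of relative cohomology for those of $Y''$. This shows that each Jordan--H\"older factor of $V(M)$ occurs in some $V(H^j(Y_I)(-a))$ with $0\leq a\leq d$. It therefore occurs in $V(N)$. So $M\in\Mh_S(N)$, and Theorem~\ref{A} applies.
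\end{proof}

The number of components of the divisor is not bounded in Theorem~\ref{B}. In the pure case we can say more.

\begin{cor}
For $Y$ as in Lemma~\ref{lem:faltings}, the Hodge structures $H^j(Y(\C),\Q)$ fall into finitely many isomorphism classes.
\end{cor}
\begin{proof}
By (MT), the identity component of $G(H^j(Y))$ is reductive, so $V(H^j(Y))$ is semisimple. Suppose that $Y$ and $\tilde Y$ have isomorphic representations. Apply \eqref{eq:hom} to $H^j(Y)\oplus H^j(\tilde Y)$ over a suitable finite extension of $K$. The determinant is then a non-zero polynomial on the $\Q$-vector space of Hodge morphisms between the two summands. So it is non-zero at a rational point.
\end{proof}

\begin{rem}
The bounds on $S$ and $b$ are needed already for $d=1$. The logarithms of all primes span an infinite dimensional space. By \cite{HW}, so do the periods of the Fermat curves of degree $2^r$, which all have good reduction outside $2$.
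\end{rem}

\section{Algebraic cycles}\label{sec:cycles}

\subsection{Ranks of regulators}

\begin{prop}\label{prop:rank}
Let $N$ be a motive over $K$ and $x_1,\dots,x_r\in\Ext^1(\Q(0),N)$. The $\Q$-span of their images in $\Ext^1_{\MHS}(\Q(0),H(N))$ and the $\Q_2$-span of their images in $H^1(K,V(N))$ have the same dimension.
\end{prop}
\begin{proof}
Let $M$ be the direct sum of motives representing the $x_i$. Restriction to a finite extension is injective on $H^1(K,V(N))$, so we may assume that $G(M)$ is connected. Let $T$ be the span of the classes in $\Ext^1_{B(M)}(\Q(0),H(N))$. By Lemma~\ref{lem:modules}, $T$ maps isomorphically onto the first span. By \eqref{eq:ext}, $T\otimes\Q_2$ maps isomorphically onto the second.
\end{proof}

Let $X$ be smooth and projective over $K$. Assume that $S$ contains the dyadic places and that $X$ has a smooth projective model $\Xh$ over $\Oh_K[S^{-1}]$. Let $N=H^i(X)(p)$ have weight $w=i-2p<0$. We put
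\[ C=\begin{cases}
\CH^p(X)_{\mathrm{hom}}\otimes\Q & w=-1,\\
\mathrm{im}\big(H^{i+1}_{\Mh}(\Xh,\Q(p))\to H^{i+1}_{\Mh}(X,\Q(p))\big) & w=-2,\\
H^{i+1}_{\Mh}(X,\Q(p)) & w\leq-3.
\end{cases} \]
Every element of $C$ defines an extension of $\Q(0)$ by $N$, as a subquotient of a relative cohomology group. Its realisations are given by the Abel--Jacobi maps, or regulators,
\[ r_H\colon C\to\Ext^1_{\MHS}(\Q(0),H(N)),\qquad r_2\colon C\to H^1(K,V(N)), \]
see \cite[\S9]{Ja} and \cite{Sc93}. For $w=-1$ the target of $r_H$ is $J^p(X_\C)\otimes\Q$.

\begin{thm}\label{thm:MW}
The maps $r_H$ and $r_2$ have the same kernel, which is thus independent of the embedding of $K$ into $\C$. Moreover,
\[ \dim_\Q r_H(C)=\dim_{\Q_2}\big(\Q_2\cdot r_2(C)\big)\leq\dim_{\Q_2}\Sel_S(V(N))<\infty. \]
\end{thm}
\begin{proof}
The statement on kernels is Proposition~\ref{prop:rank} for $r=1$. The equality of dimensions is the same proposition for all finite subsets of $C$.

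It remains to see that $r_2(C)\subset\Sel_S(V(N))$. The de Rham condition holds because the extensions are motives. Let $v\notin S$. The restriction of a class to the inertia group at $v$ lies in the Frobenius invariants of $V(N)(-1)$. This representation is pure of weight $w+2$, so there are no invariants unless $w=-2$. For $w=-2$ the class comes from the \'etale cohomology of $\Xh$, so it is unramified at $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(1)]
Let $K$ be the algebraic closure of $\Q$ in $k$. Spread $X$ out to a smooth projective family $f\colon\Xh\to T$ over a smooth geometrically connected $K$-variety with function field $k$. The embedding $k\subset\C$ defines a point $\eta\in T(\C)$. Choose $t\in T(\Qbar)$ and put $\mathbb V=R^{2p-1}f_*\Q(p)$.

A homologically trivial cycle on $X$ extends to a class in $\CH^p(\Xh)_\Q$. This class is homologically trivial on all fibres because $T(\C)$ is connected. Let $F$ be the $\Q$-vector space of normal functions of such classes. Its elements are admissible extensions of $\Q(0)$ by $\mathbb V$. Evaluation at $\eta$ maps $F$ onto the rational Abel--Jacobi image of $X$. So it suffices to show that $F$ is finite dimensional.

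Send $\nu\in F$ to its topological class in $H^1(T(\C),\mathbb V)$ and to its value $\nu(t)$. The first space is finite dimensional. The values $\nu(t)$ span a finite dimensional space by Theorem~\ref{thm:MW}, applied to $\Xh_t$ over $K(t)$.

Suppose that both invariants vanish. As the underlying local system splits, the theorem of the fixed part shows that $\nu$ comes from an extension of $\Q(0)$ by the constant Hodge structure $H^0(T(\C),\mathbb V)$. The latter is a direct summand of $\mathbb V_t$ by polarisability. So $\nu(t)=0$ implies $\nu=0$.
\end{proof}

\subsection{The height pairing}
We describe the pairing of Beilinson and Bloch \cite{Be,Bl} by mixed motives, following Hain \cite{Ha} and Scholl \cite{Sc94}.

\begin{setup}\label{setup:height}
Let $X$ be smooth and projective over $K$, of dimension $2p-1$ and with good reduction at the dyadic places. Let $Z,Z'$ be homologically trivial rational cycles of codimension $p$ with disjoint supports. They define a subquotient $M$ of
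\[ H^{2p-1}(X\smallsetminus|Z|,|Z'|)(p) \]
with graded pieces $\Q(0)$, $N=H^{2p-1}(X)(p)$ and $\Q(1)$. The quotient $M/W_{-2}M$ is the extension attached to $Z$. The submotive $E=W_{-1}M$ is the twisted dual of the extension attached to $Z'$. Let $x\in\Ext^1(\Q(0),E)$ be the class of $M$.

As usual, we assume that $r_2(Z)$ and $r_2(Z')$ vanish in $H^1(K_v,V(N))$ for all odd $v$. This is automatic at places of good reduction, and at all places if the monodromy-weight conjecture holds for $X$. The local indices are as follows.
\begin{itemize}
\item Let $\sigma\colon K\to\C$ be an embedding. The real Hodge structure of $E$ has a unique retraction onto $\R(1)$. It maps $x$ to an element $i_\sigma$ of $\Ext^1(\R(0),\R(1))=\R$. We normalise so that the Kummer extension of $a\in\C^\times$ has class $\log|a|$.
\item Let $v$ be odd. A local retraction $V(E)\to\Q_2(1)$ maps $x$ to an element $i_v$ of $H^1(K_v,\Q_2(1))=\Q_2$, where the Kummer class of $a$ is $\mathrm{ord}_v(a)$. It does not depend on the retraction.
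\item Let $v$ be dyadic. Then $i_v$ is the intersection number of the closures of $Z$ and $Z'$ in the smooth model. We take the sign for which this rule agrees with the previous one at odd places of good reduction.
\end{itemize}
If all $i_v$ are rational, the \emph{height} is
\[ \langle Z,Z'\rangle=\sum_\sigma i_\sigma-\sum_v i_v\log \mathrm N v. \]
Both the rationality of the $i_v$ and the vanishing of the height depend only on the rational equivalence classes, and both are insensitive to finite extensions of $K$.
\end{setup}

The following is the precise form of Theorem~\ref{C}(2).

\begin{thm}
In Set-Up~\ref{setup:height}, assume that $r_H(Z)=0$ for one embedding of $K$. Then all $i_v$ are rational and $\langle Z,Z'\rangle=0$.
\end{thm}
\begin{proof}
\emph{1. Step: the dyadic places.} By Lemma~\ref{lem:move} we may assume that, at the dyadic places, the closures of $|Z|$ and $|Z'|$ are smooth over the base and disjoint. Then $i_v=0$ at these places. Blowing up both supports does not change $H^{2p-1}(X\smallsetminus|Z|,|Z'|)$, and it produces a normal crossings pair with good reduction there. So $V(M)$ is crystalline at the dyadic places. Choose a finite set $S$ of odd places such that $M$ is $S$-good.

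\emph{2. Step: a Kummer class.} By Theorem~\ref{thm:MW}, $r_2(Z)=0$. So $V(M/W_{-2}M)\to\Q_2$ has a Galois equivariant section. It is unique, even over finite extensions of $K$, because $V(N)$ has weight $-1$. The preimage of this line in $V(M)$ is an $S$-good extension of $\Q_2$ by $\Q_2(1)$. Let
\[ \kappa\in\Sel_S(\Q_2(1))=\Oh_K[S^{-1}]^\times\otimes\Q_2 \]
be its class. By construction, the $2$-adic realisation of $x$ is the image of $\kappa$ under $\Q_2(1)\to V(E)$. Choose $S$-units $u_1,\dots,u_r$ that form a basis of $\Oh_K[S^{-1}]^\times\otimes\Q$, and write $\kappa=\sum_j c_j[u_j]$ with $c_j\in\Q_2$.

\emph{3. Step: rationality.} Fix any embedding $\sigma$ and use it to form Hodge realisations. By Theorem~\ref{thm:MW}, the extension $H(M/W_{-2}M)$ splits. The preimage of the splitting is an extension $\kappa_\sigma$ of $\Q(0)$ by $\Q(1)$ inside $H(M)$. The Hodge realisation of $x$ is the image of $\kappa_\sigma$.

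Let $M'$ be the direct sum of $M$ and the Kummer motives of the $u_j$. Apply Proposition~\ref{prop:ext} over a finite extension for which $G(M')$ is connected. By \eqref{eq:hom} the Hodge splitting is Galois equivariant, so it is the section of Step~2. By the injectivity of \eqref{eq:ext},
\[ \kappa_\sigma=\sum_jc_j[u_j]\qquad\text{in }\ \Ext^1_{B(M')}(\Q(0),\Q(1))\otimes\Q_2. \]
The classes $\kappa_\sigma$ and $[u_j]$ are rational, and the $[u_j]$ are linearly independent. So all $c_j$ lie in $\Q$. Put $a=\prod_j u_j^{c_j}\in K^\times\otimes\Q$. This element does not depend on $\sigma$, and $\kappa_\sigma$ is the Kummer extension of $\sigma(a)$.

\emph{4. Step: the product formula.} Any retraction of $E$ onto $\Q(1)$, in any of the realisations, now maps $x$ to the Kummer class of $a$. Hence $i_\sigma=\log|\sigma(a)|$, and $i_v=\mathrm{ord}_v(a)$ for odd $v$. For dyadic $v$ both $i_v$ and $\mathrm{ord}_v(a)$ are zero. The height vanishes by the product formula for $a$.
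\end{proof}

In particular, a cycle of non-zero height has Abel--Jacobi class of infinite order under every embedding of $K$, and it defines a non-zero element of the $2$-adic Selmer group.

\section{Motives of Hodge--Tate type}\label{sec:tate}

\subsection{Equality in the Tate case}
Fix integers $a\leq b$ and put $N=\Q(a)\oplus\dots\oplus\Q(b)$. The group $G(N)$ is connected, and $m_i=d_i=1$.

Consider the Mixed Tate Motives over $\Oh_K[S^{-1}]$ with constituents in $N$. We view them as motives by the realisation of \cite{HMS}. They are $S$-good \cite{DG,CU}. Their category is equivalent, via singular cohomology, to the category of modules over the path algebra $A$ of a quiver. Its vertices are $a,\dots,b$, and for $r\geq1$ there are $\dim_\Q K_{2r-1}(\Oh_K[S^{-1}])_\Q$ edges from $i$ to $i+r$, see \cite{DG} and \cite[Section~7.1]{HK}. Let $P$ be the motive corresponding to the free module $A$.

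The $2$-adic realisation induces isomorphisms
\begin{equation}\label{eq:soule}
K_{2r-1}(\Oh_K[S^{-1}])\otimes\Q_2\xrightarrow{\ \sim\ }\Sel_S(\Q_2(r)),\qquad r\geq1.
\end{equation}
For $r=1$ this is Kummer theory. For $r\geq2$ the local conditions are empty \cite{BK}, and the statement is Soul\'e's theorem. At the prime $2$ it follows from \cite[Theorem~VI.8.2]{We} for $K(\sqrt{-1})$ by taking Galois invariants.

\begin{prop}\label{prop:tate}
We have $B(P)=A$ and $\dim_\Q A=\Delta_S(N)$. Hence $\Per_S(N)=\Per\langle P\rangle$, and \eqref{eq:main} is an equality.
\end{prop}
\begin{proof}
By \eqref{eq:soule}, $\Delta_S(N)$ is the number of paths in the quiver. This is $\dim_\Q A$.

Endomorphisms of $P$ commute with $\MT(P)$, so $B=B(P)$ is a subalgebra of $A$. The Hodge structures $\Q(i)$ are pairwise non-isomorphic, so $B$ surjects onto $A/\rad(A)$. The restriction maps
\[ \Ext^1_A(\Q(i),\Q(j))\to\Ext^1_B(\Q(i),\Q(j)) \]
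are injective, because by \eqref{eq:soule} their composites with \eqref{eq:ext} are. Dually, $\rad(B)$ surjects onto $\rad(A)/\rad(A)^2$. As $\rad(A)$ is nilpotent, we get $B=A$. The rest follows from Proposition~\ref{prop:dim} and Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}
The equality $\dim\Per\langle P\rangle=\dim A$ is the Period Conjecture for Mixed Tate Motives, which was already obtained in \cite{Go}. The new point is that $\Per_S(N)$ is no larger.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{D}]
The motives $(\gr^W_{2r}M)(r)$ have trivial Mumford--Tate group. By (MT), $\Gamma_K$ acts on their $2$-adic realisations through a finite quotient $\mathrm{Gal}(L/K)$, which we choose minimal. A crystalline representation with finite image is unramified, so $L/K$ is unramified outside $S$.

We replace $K$ by $L$. Then $M\in\Mh_S(N)$ for suitable $a\leq b$, and $\Per\langle M\rangle\subset\Per\langle P\rangle$ by Proposition~\ref{prop:tate}. By Theorem~\ref{thm:main}(1), the source of the surjection
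\[ B(M\oplus P)\to B(P)=A \]
has dimension at most $\Delta_S(N)=\dim A$. So it is an isomorphism, and $H(M)$ becomes an $A$-module. By Lemma~\ref{lem:modules}, $H(M)$ is the Hodge structure of the corresponding Mixed Tate Motive.

For $K=\Q$ and $S=\emptyset$, Minkowski's theorem gives $L=\Q$. The last claim then follows from Brown's description of the periods of Mixed Tate Motives over $\Z$ \cite{Br}.
\end{proof}

\subsection{Pairs over $\Z$}

\begin{ex}
Consider all normal crossings pairs over $\Q$ with good reduction everywhere, of any dimension. Take all subquotient motives of their cohomology whose Hodge types lie in $\{(0,0),\dots,(n,n)\}$. By Theorem~\ref{D} and Proposition~\ref{prop:tate}, their periods together span a space of dimension at most
\[ \sum_{m=0}^n(n-m+1)\,p_m,\qquad\text{where }\ \sum_{m\geq0}p_mt^m=\frac{1-t^2}{1-t^2-t^3}. \]
This is the bound of \cite[Section~7]{HK}, now without any assumption that the strata have Tate motives. For $n=2$ the bound is $3$, and all these periods lie in $\Qbar+\Qbar\pi+\Qbar\pi^2$. For $n=3$ it is $5$, and the additional periods are $\pi^3$ and $\zeta(3)$.
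\end{ex}

\appendix
\section{A moving lemma}

The following is Kleiman's smoothing argument \cite{Kl}, carried out over a semi-local base.

\begin{lemma}\label{lem:move}
Let $R$ be the semi-local ring of $K$ at the dyadic places. Let $\Xh$ be smooth and projective over $R$ of relative dimension $2p-1$, with generic fibre $X$. After a finite extension of $K$, any two classes in $\CH^p(X)_\Q$ are represented by cycles whose supports have closures in $\Xh$ that are disjoint and smooth over $R$.
\end{lemma}
\begin{proof}
Let $h$ be the class of $\Oh(1)$, and let $Y\subset X$ be integral of codimension $p$. As $\Xh$ is regular, the structure sheaf of the closure of $Y$ has a finite resolution whose last term is a vector bundle $E$ and whose other terms are sums of powers of $\Oh(1)$. We may assume that $E$ has rank at least $p$.

On $X$ we have $c_j(\Oh_Y)=0$ for $0<j<p$ and $c_p(\Oh_Y)=\pm(p-1)!\,[Y]$. So for all $t$,
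\[ c_p(E(t))\in\pm(p-1)!\,[Y]+\Z h^p,\qquad c_p(\Oh(t)^{\oplus p})=t^ph^p. \]
Taking $t$ large, we write the two given classes as rational combinations of classes $c_p(F)$. Here each $F$ is a vector bundle on $\Xh$ of some rank $e\geq p$, whose global sections generate its $1$-jets on every closed fibre.

On a geometric closed fibre, $e-p+1$ general sections of $F$ define a map of bundles that is transversal to the stratification by rank. The rank drops by two only in codimension $2p+2$, hence nowhere. So the degeneracy locus is smooth of codimension $p$, or empty. We make an independent general choice for each term of the two combinations. The resulting loci are pairwise disjoint, because $2p>2p-1$.

These are non-empty open conditions on the sections. After a finite extension of $K$ that makes the dyadic residue fields large, they can be met over the residue fields. We lift the sections to $R$.

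Each degeneracy scheme in $\Xh$ is locally defined by $p$ equations and has smooth closed fibres of codimension $p$. So it is smooth over $R$. Its generic fibre represents $c_p(F)$. The schemes are proper over $R$ and have disjoint closed fibres, so they are disjoint.
\end{proof}

\end{document}
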